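\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cG{\mathcal G}
\def\cQ{\mathcal Q}
\def\PG{{\rm PG}}
\def\GF{{\rm GF}}
\def\Tr{{\rm Tr}}

\begin{document}

\title{Mixed--dimension subspace codes in $\PG(5,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct codes made of lines, planes and solids of $\PG(5,q)$. For the subspace distance we prove that $\cA_q(6,3)\ge q^6+\frac12 q^{12/5}$ for all large $q$, whereas earlier constructions give $q^6+O(q^2)$. For the injection distance we prove that the largest code of minimum distance $2$ has size $q^6+\Theta(q^4)$.
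\end{abstract}

\section{Introduction}

Let $q$ be a prime power and let $V$ be a vector space of dimension $n$ over $\GF(q)$. Two metrics on the subspaces of $V$ are used for error correction in random linear network coding: the {\em subspace distance} and the {\em injection distance} \cite{SK},
\begin{align*}
d_s(U,U')&=\dim U+\dim U'-2\dim(U\cap U'),\\
d_i(U,U')&=\max\{\dim U,\dim U'\}-\dim(U\cap U').
\end{align*}
We write $\cA_q(n,d)$, respectively $\cA^I_q(n,d)$, for the largest number of subspaces of $V$ at mutual subspace distance, respectively injection distance, at least $d$. Finding these numbers is the central problem of the subject; see \cite{K} for a survey.

The equality $\cA_q(5,3)=2(q^3+1)$ was proved by Cossidente, Pavese and Storme \cite{CPS} and, independently, by Honold, Kiermaier and Kurz \cite{HKK2}. This leaves $\cA_q(6,3)$ as the first open case for the subspace distance. It is known that $108\le\cA_2(6,3)\le117$ \cite{HK}. For general $q$, the constructions known to us extend either a lifted MRD code of $q^6$ planes \cite{SKK} or a code of $q^6+2q^2+2q+1$ planes from \cite{HKK1,CP}, and they have size $q^6+O(q^2)$. The same is true for $\cA^I_q(6,2)$; see \cite{KK}. In this paper we show that in neither metric is the second term quadratic. We prove that
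$$
\cA_q(6,3)\ge q^6+\tfrac12\,q^{12/5}\quad\text{for all large $q$,}\qquad\text{and}\qquad \cA^I_q(6,2)=q^6+\Theta(q^4).
$$
For the subspace distance this falls short of a solution: the upper bound is $q^6+2q^4+O(q^3)$, and we do not determine the order of $\cA_q(6,3)-q^6$.

Our starting point is due to Honold, Kiermaier and Kurz \cite{HKK1}, who replace $q^3$ planes of a lifted MRD code by $q^3+q^2+q$ other planes. Geometrically this exchanges the two systems of planes of a Klein quadric; for the use of Klein quadrics in this context see \cite{CP,CMP}. Several such exchanges are combined in larger spaces in \cite{AHL}. In $\PG(5,q)$ two exchanges interfere with each other. Our contribution is to perform about $q^{2/5}$ of them, and to replace almost every offending plane by a line in it or a solid through it.

\subsection{Preliminaries}

From now on $n=6$ and $\theta=q^2+q+1$. A set of lines, planes and solids has minimum subspace distance at least $3$ exactly when
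\begin{itemize}
\item[I)] its lines are pairwise disjoint, and any two of its solids span $V$;
\item[II)] no two of its planes share a line;
\item[III)] none of its lines lies in one of its planes, and none of its planes lies in one of its solids;
\item[IV)] none of its lines lies in one of its solids.
\end{itemize}
It has minimum injection distance at least $2$ exactly when I), II) and III) hold. The following bound is standard.

\begin{lemma}\label{upper}
$\cA_q(6,3)\le\cA^I_q(6,2)\le q^6+2q^4+2q^3+2q^2+5$.
\end{lemma}
\begin{proof}
The first inequality follows from $d_s\le 2d_i$. Consider a code of minimum injection distance at least $2$. It has at most one word of dimension at most $1$, at most one of dimension at least $5$, at most $q^4+q^2+1$ lines and, dually, at most $q^4+q^2+1$ solids. Its planes through a point give pairwise disjoint lines of $\PG(4,q)$, so by \cite{B} there are at most $q^3+1$ of them. Counting incident point--plane pairs, the code has at most $(q^3+1)^2$ planes.
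\end{proof}

Let $F=\GF(q^3)$, let $\Tr$ be the trace from $F$ to $\GF(q)$, and take $V=F\times F$. Let $S$ be the plane $\{0\}\times F$. The lifted Gabidulin code $\cG$ consists of the $q^6$ planes
$$
\{(x,ax+bx^q) \;\;|\;\; x\in F\},\qquad a,b\in F,
$$
all of which are disjoint from $S$. Since $x_1x_2^q-x_2x_1^q\ne0$ whenever $x_1,x_2$ are independent over $\GF(q)$, {\em every line disjoint from $S$ lies in exactly one plane of $\cG$}. In particular a solid contains at most one plane of $\cG$. There are $q^6\theta$ solids meeting $S$ in just a point and $\theta$ of them pass through each plane of $\cG$, so each of them contains exactly one plane of $\cG$.

The next result shows that, for the subspace distance, little is gained by merely trading planes of $\cG$ for lines and solids.

\begin{lemma}\label{foreign}
Let $\cC$ be a code of minimum subspace distance at least $3$ having $e$ planes not in $\cG$. Then $|\cC|\le q^6+e+2\theta+2$.
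\end{lemma}
\begin{proof}
The words of $\cC$ that are planes of $\cG$, lines disjoint from $S$, or solids meeting $S$ in just a point are each incident with, or equal to, a plane of $\cG$. Two words assigned in this way to the same plane would be at distance at most $2$. Hence there are at most $q^6$ such words. At most $\theta$ lines of $\cC$ meet $S$. Each remaining solid lies in one of the $\theta$ hyperplanes through $S$, and a hyperplane contains at most one solid of $\cC$. Finally, at most two words are not lines, planes or solids.
\end{proof}

\section{The subspace distance case}

Let $\cQ$ be a Klein quadric, that is, a hyperbolic quadric of $\PG(5,q)$, and let $\perp$ be its polarity, which is symplectic if $q$ is even. Two planes are called {\em adjacent} if they meet in a line. We use the following facts; see \cite[Chapter 15]{H}.
\begin{itemize}
\item[a)] The planes of $\cQ$ form two systems of size $q^3+q^2+q+1$. Distinct planes of the same system meet in a point, and planes of different systems are disjoint or adjacent. Each plane $\pi$ of $\cQ$ satisfies $\pi^\perp=\pi$ and is disjoint from exactly $q^3$ planes of $\cQ$.
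\item[b)] A line of $\cQ$ lies on one plane of each system, and a point of $\cQ$ lies on $q+1$ planes of each system.
\item[c)] A plane $\pi$ of $\cQ$ is adjacent to $\theta$ planes of $\cQ$. A point of $\cQ\setminus\pi$ lies on exactly one of them, and a point of $\pi$ lies on $q+1$ of them.
\end{itemize}

For $\gamma,c\in F$ with $\gamma\ne0$, let $\cQ_{\gamma,c}$ be the quadric with equation
$$
\Tr\bigl(\gamma x^{q^2}y-c\,x^{q+1}\bigr)=0 .
$$

\begin{lemma}\label{quadrics}
The quadric $\cQ_{\gamma,c}$ is a Klein quadric containing $S$, and all its planes disjoint from $S$ belong to $\cG$. Moreover,
\begin{itemize}
\item[i)] for given $\gamma$, a plane of $\cG$ lies on $\cQ_{\gamma,c}$ for exactly one value of $c$;
\item[ii)] if $\gamma/\gamma'\notin\GF(q)$, exactly one plane of $\cG$ lies on both $\cQ_{\gamma,c}$ and $\cQ_{\gamma',c'}$.
\end{itemize}
\end{lemma}
\begin{proof}
The form vanishes on $S$, and its polar form induces the non--degenerate pairing $\Tr(\gamma x^{q^2}y)$ between $V/S$ and $S$. So the quadric is non--degenerate and hyperbolic. On the plane $y=ax+bx^q$ the form equals $\Tr(ux^{q+1})$, where $u=(\gamma a)^q+(\gamma b)^{q^2}-c$. This function is given by the polynomial $ux^{q+1}+u^qx^{q^2+q}+u^{q^2}x^{q^2+1}$ of degree less than $q^3$, so it vanishes on $F$ only if $u=0$. Thus the plane lies on $\cQ_{\gamma,c}$ if and only if
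$$
\gamma a+\gamma^qb^q=c^{q^2}.
$$
This proves i). The equation has $q^3$ solutions $(a,b)$, which by a) account for all the planes of the quadric disjoint from $S$. Two such equations form a linear system in $a$ and $b^q$ with determinant $\gamma\gamma'^q-\gamma'\gamma^q$, and ii) follows.
\end{proof}

By a {\em Greek plane} of $\cQ_{\gamma,c}$ we mean a plane of this quadric that belongs to the system of $S$ and is distinct from $S$. There are $q^3+q^2+q$ of them, and a Greek plane $\sigma$ meets $S$ in a point $P_\sigma$. Let $\ell$ be a line of the quadric disjoint from $S$. The plane of the other system through $\ell$ cannot meet $S$ in a line, so it is disjoint from $S$ and belongs to $\cG$. Therefore
\begin{equation}\label{closed}
\text{if a plane of $\cG$ contains a line of $\cQ_{\gamma,c}$, then it lies on $\cQ_{\gamma,c}$.}
\end{equation}

We now describe how two of these quadrics interact.

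\begin{lemma}\label{two}
Let $\cQ=\cQ_{\gamma,c}$ and $\cQ'=\cQ_{\gamma',c'}$ with $\gamma/\gamma'\notin\GF(q)$, and let $\pi$ be their common plane in $\cG$. If a Greek plane of $\cQ$ and a Greek plane of $\cQ'$ share a line, then both are adjacent to $\pi$. No Greek plane of $\cQ$ lies on $\cQ'$.
\end{lemma}
\begin{proof}
Let $\ell$ be the common line. By a), it suffices to show that $\ell$ meets $\pi$. If $\ell$ is disjoint from $S$, then $\ell\subset\pi$ by \eqref{closed}. Otherwise $\ell$ meets $S$ in exactly one point. Let $\pi$ be the graph of $f$, and write $\ell=\langle(0,z),(x,f(x)+y)\rangle$ with $x,z\ne0$. As $\ell$ and $\pi$ lie on both quadrics, $y$ and $z$ are solutions of
$$
\Tr(\gamma x^{q^2}Y)=\Tr(\gamma'x^{q^2}Y)=0 .
$$
These two equations are independent over $\GF(q)$. Hence $y\in\langle z\rangle$, and $\ell$ contains the point $\langle(x,f(x))\rangle$ of $\pi$.

If a Greek plane $\sigma$ of $\cQ$ lay on $\cQ'$, then by \eqref{closed} all the lines of $\sigma$ missing $P_\sigma$ would lie in $\pi$. This gives $\sigma=\pi$, which is absurd.
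\end{proof}

\begin{lemma}\label{count}
Let $\pi\in\cG$ lie on $\cQ=\cQ_{\gamma,c}$. Let $\rho$ be a plane that meets $S$, does not lie on $\cQ$, and has at most one point in $\pi$. Then there are at most $3q$ pairs $(P,\tau)$ such that $\tau$ is a Greek plane of $\cQ$ adjacent to $\pi$ and $P$ is a point of $(\rho\cap\tau)\setminus S$.
\end{lemma}
\begin{proof}
The section $\rho\cap\cQ$ has at most $2q+1$ points, at least one of which is in $S$. By c), each of the others occurs in one pair, except for at most one point, which occurs in $q+1$ pairs.
\end{proof}

The next lemma picks pairwise disjoint lines in almost all the Greek planes of one quadric.

\begin{lemma}\label{spread}
Let $\cQ=\cQ_{\gamma,c}$. There are a line $m$ of $S$ and lines $\ell_\alpha(\sigma)$, defined for all $\alpha\in\GF(q)^2$ and all Greek planes $\sigma$ of $\cQ$ with $P_\sigma\notin m$, such that
\begin{itemize}
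\item[i)] for fixed $\sigma$, the map $\alpha\mapsto\ell_\alpha(\sigma)$ is a bijection onto the set of the $q^2$ lines of $\sigma$ missing $P_\sigma$;
\item[ii)] for fixed $\alpha$, the lines $\ell_\alpha(\sigma)$ are pairwise disjoint.
\end{itemize}
\end{lemma}
\begin{proof}
Choose coordinates $(x,y)\in\GF(q)^3\times\GF(q)^3$ in which $S$ is given by $x=0$ and $\cQ$ by $x\cdot y=0$. Let $m$ be the line of $S$ with $y_3=0$. A point of $S\setminus m$ is $P=\langle(0,w)\rangle$, where $w=(u,1)$ and $u\in\GF(q)^2$. For $a\in\GF(q)^3$ put
$$
\ell(w,a)=\{(x,a\times x)\;\;|\;\;x\cdot w=0\},
$$
where $\times$ is the cross product. For fixed $w$ these are $q^3$ distinct lines of $\cQ$, disjoint from $S$, and each of them spans a Greek plane with $P$. If $(a-a')\cdot w=0$ and $x\cdot w=0$, then $(a-a')\times x\in\langle w\rangle$. So this Greek plane depends only on $w$ and $\lambda=a\cdot w$, and we call it $\sigma(w,\lambda)$. The $q^2$ lines $\ell(w,a)$ with $a\cdot w=\lambda$ are all the lines of $\sigma(w,\lambda)$ missing $P$. It follows that the planes $\sigma(w,\lambda)$, $\lambda\in\GF(q)$, are distinct, and so they are the $q$ Greek planes through $P$.

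Fix a $2\times2$ matrix $A$ over $\GF(q)$ such that $(Au)\cdot u\ne0$ for all $u\neq0$; any irreducible binary quadratic form provides one. Define
$$
\ell_\alpha(\sigma(w,\lambda))=\ell(w,a),\qquad\text{where}\quad a=\bigl(Au+\alpha,\ \lambda-(Au+\alpha)\cdot u\bigr).
$$
Then i) is clear. Suppose that two lines $\ell(w,a)$ and $\ell(w',a')$ belonging to the same $\alpha$ share a point $\langle(x,y)\rangle$. Then $x\ne0$ and $(a-a')\times x=0$, so $a-a'\in\langle x\rangle$. Hence $(a-a')\cdot w=(a-a')\cdot w'=0$. Subtracting, we get $(A(u-u'))\cdot(u-u')=0$. Thus $u=u'$, and then $\lambda-\lambda'=(a-a')\cdot w=0$.
\end{proof}

Fix an integer $j$ with $2\le j\le q$ and put $N=\binom j2$. Choose non--zero elements $\gamma_1,\dots,\gamma_j$ of $F$, no two of which are proportional over $\GF(q)$. We choose the quadrics $\cQ_i=\cQ_{\gamma_i,c_i}$ one after the other, and denote by $\pi_{hi}=\pi_{ih}$ the common plane in $\cG$ of $\cQ_h$ and $\cQ_i$. Since $N<q^3$, Lemma \ref{quadrics} i) allows us to choose $c_i$ so that $\cQ_i$ contains none of the planes $\pi_{hk}$ with $h<k<i$. Then no plane of $\cG$ lies on three of the quadrics, and the $N$ planes $\pi_{hi}$ are distinct. Let $\perp_i$ be the polarity of $\cQ_i$, and let $m_i$ be the line given by Lemma \ref{spread} for $\cQ_i$.

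A Greek plane $\sigma$ of $\cQ_i$ is {\em marked} if it is adjacent to $\pi_{hi}$ for some $h<i$. A marked plane $\sigma$ of $\cQ_i$ is {\em good} if $P_\sigma\notin m_i$ and $\sigma$ is adjacent to only one of the planes $\pi_{ki}$, $k\ne i$. In this case we denote that plane by $\pi_\sigma$. Let $M$ be the number of marked planes and $g$ the number of good ones.

\begin{lemma}\label{marked}
We have $g\le M\le N\theta$ and $M-g\le N(j-1)(q+1)$.
\end{lemma}
\begin{proof}
Fix $h<i$. By c), there are $\theta$ Greek planes of $\cQ_i$ adjacent to $\pi_{hi}$, and $q+1$ of them meet $m_i$. If one of them is also adjacent to $\pi_{ki}$, where $k\ne h,i$, then it passes through the point $\pi_{hi}\cap\pi_{ki}$. By b), this happens for at most $q+1$ planes for each of the $j-2$ values of $k$.
\end{proof}

Let $\cC_0$ consist of the planes of $\cG$ lying on none of the quadrics $\cQ_i$, together with all the unmarked Greek planes of these quadrics.

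\begin{prop}\label{base}
The set $\cC_0$ consists of $q^6+j(q^2+q)+N-M$ planes, no two of which share a line. Let $\sigma$ be a good plane of $\cQ_i$, and let $\ell\ne\sigma\cap\pi_\sigma$ be a line of $\sigma$ missing $P_\sigma$. Then no plane of $\cC_0$ contains $\ell$ or is contained in the solid $\ell^{\perp_i}$.
\end{prop}
\begin{proof}
We have removed $jq^3-N$ planes from $\cG$ and, by Lemma \ref{two}, added $j(q^3+q^2+q)-M$ distinct planes. Greek planes of the same quadric share no line. If Greek planes of $\cQ_h$ and $\cQ_i$, $h<i$, share a line, then the second is marked by Lemma \ref{two}. A plane of $\cG$ sharing a line with a Greek plane has been removed, by \eqref{closed}. This proves the first assertion.

Let $\rho$ be the plane of $\cG$ through $\ell$. It lies on $\cQ_i$, and so it is contained in $\ell^{\perp_i}$. It is adjacent to $\sigma$ and distinct from $\pi_\sigma$, so it lies on no other $\cQ_k$. Suppose that $\tau\in\cC_0$ contains $\ell$ or lies in $\ell^{\perp_i}$. In both cases $\tau$ shares a line with $\rho$. As $\rho\notin\cC_0$, the plane $\tau$ is a Greek plane of some $\cQ_k$, and $k=i$ by \eqref{closed}. Since $\tau^{\perp_i}=\tau$, in both cases $\ell\subset\tau$. Hence $\tau=\sigma$ by b), contradicting the fact that $\sigma$ is marked.
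\end{proof}

We now try to recover one codeword from each good plane. Choose $\alpha_1,\dots,\alpha_j,\beta_1,\dots,\beta_j\in\GF(q)^2$ independently and uniformly at random. With the notation of Lemma \ref{spread} applied to $\cQ_i$, we associate with a good plane $\sigma$ of $\cQ_i$ the line and the solid
$$
L(\sigma)=\ell_{\alpha_i}(\sigma),\qquad \Sigma(\sigma)=\ell_{\beta_i}(\sigma)^{\perp_i}.
$$
Note that $L(\sigma)\subset\sigma\subset\Sigma(\sigma)$. We call $L(\sigma)$ {\em admissible} if $L(\sigma)\ne\sigma\cap\pi_\sigma$ and $L(\sigma)$ is disjoint from $L(\tau)$ for every good $\tau\ne\sigma$. We call $\Sigma(\sigma)$ {\em admissible} if $\ell_{\beta_i}(\sigma)\ne\sigma\cap\pi_\sigma$ and $\Sigma(\sigma)+\Sigma(\tau)=V$ for every good $\tau\ne\sigma$.

\begin{prop}\label{prob}
Let $\sigma$ be a good plane of $\cQ_i$.
\begin{itemize}
\item[i)] The line $L(\sigma)$ fails to be admissible with probability at most $3N/q$.
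\item[ii)] The solid $\Sigma(\sigma)$ fails to be admissible with probability at most $3N/q$.
\item[iii)] The probability that $L(\sigma)$ is admissible and lies in $\Sigma(\tau)$ for some good $\tau\ne\sigma$ is at most $4j/q$.
\end{itemize}
\end{prop}
\begin{proof}
A good plane on a quadric $\cQ_k$, $k\ne i$, is adjacent to some $\pi_{hk}$ with $h<k$. There are at most $N-1$ such pairs $(h,k)$, since $i\ge2$. For each of them, $\sigma$ has at most one point in $\pi_{hk}$. Indeed, otherwise $\pi_{hk}$ lies on $\cQ_i$ by \eqref{closed}, so $h=i$ and $\pi_\sigma=\pi_{ik}$ with $k>i$. This is impossible because $\sigma$ is marked and adjacent to only one of the planes $\pi_{ki}$. Moreover, $\sigma$ does not lie on $\cQ_k$, by Lemma \ref{two}. Applying Lemma \ref{count} with $\rho=\sigma$, we obtain
\begin{equation}\label{pairs}
\bigl|\{(P,\tau)\;\;|\;\;\tau\text{ good and not on }\cQ_i,\ P\in(\sigma\cap\tau)\setminus S\}\bigr|\le3q(N-1).
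\end{equation}

i) By Lemma \ref{spread} i), a given point of $\sigma\setminus S$ lies on $L(\sigma)$ with probability $1/q$, and $L(\sigma)=\sigma\cap\pi_\sigma$ with probability $1/q^2$. By Lemma \ref{spread} ii), $L(\sigma)$ misses $L(\tau)$ if $\tau\ne\sigma$ is on $\cQ_i$. For a pair $(P,\tau)$ as in \eqref{pairs}, the lines $L(\sigma)$ and $L(\tau)$ are independent, so both contain $P$ with probability $1/q^2$. The probability of failure is therefore at most
$$
\frac1{q^2}+\frac{3q(N-1)}{q^2}\le\frac{3N}q .
$$

ii) If $\tau\ne\sigma$ is on $\cQ_i$, then $\Sigma(\sigma)$ and $\Sigma(\tau)$ are the polar solids of disjoint lines, so they span $V$. Let $\tau$ be on $\cQ_k$, $k\ne i$. The hyperplanes through $\Sigma(\sigma)$ are the polar hyperplanes of the points of $\ell_{\beta_i}(\sigma)$. Hence they contain $\sigma$ but not $S$, and a given hyperplane containing $\sigma$ but not $S$ contains $\Sigma(\sigma)$ with probability $1/q$. The same holds for $\tau$, independently. So we have to count the pairs $(H,\tau)$, where $H$ is a hyperplane containing $\sigma$ and $\tau$ but not $S$. Equivalently, $H^{\perp_k}$ is a point of $(\rho\cap\tau)\setminus S$, where $\rho=\sigma^{\perp_k}$.

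The polarity $\perp_k$ fixes $S$ and $\pi_{hk}$, and it preserves the dimension of the intersection of two planes. Thus $\rho$ meets $S$ and has at most one point in $\pi_{hk}$. Also $\rho$ does not lie on $\cQ_k$, for otherwise $\sigma=\rho^{\perp_k}=\rho$ would. By Lemma \ref{count} there are at most $3q(N-1)$ pairs $(H,\tau)$ in all, and we conclude as in i).

iii) Suppose that $L(\sigma)$ is admissible and lies in $\Sigma(\tau)$, with $\tau\ne\sigma$. Then $L(\sigma)$ contains a point $P$ of $(\sigma\cap\tau)\setminus S$. We claim that $L(\sigma)\not\subset\tau$. Otherwise $\tau$ is on some $\cQ_k$ with $k\ne i$, and $L(\sigma)\subset\pi_{ik}$ by \eqref{closed}. This gives $L(\sigma)=\sigma\cap\pi_\sigma$, a contradiction. Hence $\Sigma(\tau)=\langle\tau,L(\sigma)\rangle$.

Fix the pair $(P,\tau)$. The point $P$ lies on $L(\sigma)$ with probability $1/q$. Given $\alpha_1,\dots,\alpha_j$, the solid $\Sigma(\tau)$ takes a prescribed value with probability at most $1/q^2$. Each of the at most $(j-1)\theta$ other good planes of $\cQ_i$ meets $\sigma$ in one point. Using \eqref{pairs}, $j\le q$ and $\theta\le\frac74q^2$, the number of pairs $(P,\tau)$ is at most
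$$
3qN+j\theta\le\tfrac32jq^2+\tfrac74jq^2\le4jq^2 .
$$
The required probability is thus at most $4jq^2/q^3$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
For every prime power $q$ and every integer $j$ with $2\le j\le q$,
$$
\cA_q(6,3)\ \ge\ q^6+j(q^2+q)-\frac{9\theta}{q^2}\binom j2^3-j\binom j2(5q+7).
$$
In particular, $\cA_q(6,3)\ge q^6+\frac12q^{12/5}$ for all sufficiently large $q$.
\end{theorem}
\begin{proof}
Form a code $\cC$ by adding to $\cC_0$, for each good plane $\sigma$,
\begin{itemize}
\item the line $L(\sigma)$, if it is admissible and lies in no solid $\Sigma(\tau)$ with $\tau\ne\sigma$;
\item the solid $\Sigma(\sigma)$, if it is admissible and $L(\sigma)$ is not admissible.
\end{itemize}
Admissibility gives condition I), and shows that the added words are distinct. Conditions II) and III) follow from Proposition \ref{base}. Condition IV) holds because a line and a solid of $\cC$ come from different good planes. Thus $\cC$ has minimum subspace distance at least $3$.

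The admissibility of $L(\sigma)$ depends only on $\alpha_1,\dots,\alpha_j$, and that of $\Sigma(\sigma)$ only on $\beta_1,\dots,\beta_j$. By Proposition \ref{prob}, a good plane therefore contributes no word with probability at most $9N^2/q^2+4j/q$. By Proposition \ref{base} and Lemma \ref{marked}, the expected size of $\cC$ is at least
\begin{align*}
|\cC_0|+g\Bigl(1-\frac{9N^2}{q^2}-\frac{4j}q\Bigr)
&\ge q^6+j(q^2+q)-(M-g)-N\theta\Bigl(\frac{9N^2}{q^2}+\frac{4j}q\Bigr)\\
&\ge q^6+j(q^2+q)-\frac{9\theta N^3}{q^2}-jN\Bigl(q+1+\frac{4\theta}q\Bigr).
\end{align*}
Some choice of the $\alpha_i$ and $\beta_i$ attains this value, and $q+1+4\theta/q\le5q+7$. This proves the first assertion.

For $j=\lfloor\frac23q^{2/5}\rfloor$ the last term of the bound is $O(q^{11/5})$, and the bound becomes
$$
q^6+\Bigl(\frac23-\frac98\Bigl(\frac23\Bigr)^6-o(1)\Bigr)q^{12/5}=q^6+\Bigl(\frac{46}{81}-o(1)\Bigr)q^{12/5}.
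$$
As $46/81>1/2$, the second assertion follows.
\end{proof}

\begin{remark}
Taking a single quadric, no plane is marked and $\cC_0$ is the code of $q^6+q^2+q$ planes that underlies the construction in \cite{HKK1}. The improvement in Theorem \ref{main} is asymptotic, and we claim no new record for small $q$. By Lemma \ref{foreign}, a code of size $q^6+cq^4$, with $c>0$, would need $(c-o(1))q^4$ planes outside $\cG$. We do not know whether such codes exist for large $q$.
\end{remark}

\section{The injection distance case}

For the injection distance condition IV) is absent, so one removed plane of $\cG$ can make room for both a line and a solid. We need to arrange that the same planes serve both purposes.

Let $K=\GF(q^2)$ and $\omega\in K\setminus\GF(q)$. Make $V$ into a three--dimensional vector space over $K$ in such a way that $V=S\oplus\omega S$. Let $\cD$ and $\cD^*$ be the sets of $K$--subspaces of $K$--dimension one and two, respectively. Then $\cD$ is a Desarguesian line spread, any two solids of $\cD^*$ span $V$, and $|\cD|=|\cD^*|=q^4+q^2+1$.

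\begin{lemma}\label{align}
A plane contains a line of $\cD$ if and only if it lies in a solid of $\cD^*$. Exactly $q^4-q$ planes of $\cG$ have this property.
\end{lemma}
\begin{proof}
If a plane $\pi$ contains a line of $\cD$, then its $K$--span is a solid of $\cD^*$. Conversely, if $\pi$ lies in a solid of $\cD^*$, then so does $\omega\pi$, and there is a non--zero vector $v\in\pi\cap\omega\pi$. Then $\pi$ contains $v$ and $\omega^{-1}v$, and hence the line $Kv$ of $\cD$.

The plane $S$ contains no line of $\cD$, so exactly $\theta$ lines of $\cD$ meet it. Each of the other $q^4-q$ lines lies in one plane of $\cG$. These planes are distinct because the lines are pairwise disjoint.
\end{proof}

This determines the order of the second term.

\begin{theorem}\label{injection}
For every prime power $q$,
$$
q^6+q^4+3q^2+2q+5\ \le\ \cA^I_q(6,2)\ \le\ q^6+2q^4+2q^3+2q^2+5 .
$$
\end{theorem}
\begin{proof}
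The upper bound is Lemma \ref{upper}. Let $\cG'$ be the set of the $q^6-q^4+q$ planes of $\cG$ containing no line of $\cD$. Choose a bijection $Y\mapsto P_Y$ from the lines of $S$ to the points of $S$ with $P_Y\notin Y$; the orbit of a non--incident point--line pair under a Singer cycle of $S$ gives one. Put $\tau_Y=Y\oplus\omega P_Y$.

The $K$--span of $\tau_Y$ is $V$, so $\tau_Y$ lies in no solid of $\cD^*$. For $Y\ne Y'$ the intersection $\tau_Y\cap\tau_{Y'}$ is the point $Y\cap Y'$. Every line of $\tau_Y$ meets $S$, so $\tau_Y$ shares no line with a plane of $\cG$. By Lemma \ref{align}, the set formed by $\cD$, $\cD^*$, $\cG'$ and the $\theta$ planes $\tau_Y$ satisfies I), II) and III). We may add $\{0\}$ and $V$, which are at injection distance at least $2$ from every other word. The resulting code has size
$$
2(q^4+q^2+1)+(q^6-q^4+q)+\theta+2=q^6+q^4+3q^2+2q+5 .\qedhere
$$
\end{proof}

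\begin{remark}
The lower bound in Theorem \ref{injection} exceeds $(q^3+1)^2$ for every $q$, and by the proof of Lemma \ref{upper} a code of planes has at most $(q^3+1)^2$ words. Hence, for these parameters, mixed--dimension codes are larger than all constant--dimension codes by $\Theta(q^4)$, even though the maximum size of the latter is not known.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AHL} J. Ai, T. Honold, H. Liu, The expurgation--augmentation method for constructing good plane subspace codes, arXiv:1601.01502.

\bibitem{B} A. Beutelspacher, Partial spreads in finite projective spaces and partial designs, {\em Math. Z.} 145 (1975), 211--229.

\bibitem{CMP} A. Cossidente, G. Marino, F. Pavese, Subspace code constructions, arXiv:1905.11021.

\bibitem{CP} A. Cossidente, F. Pavese, On subspace codes, {\em Des. Codes Cryptogr.} 78 (2016), 527--531.

\bibitem{CPS} A. Cossidente, F. Pavese, L. Storme, Optimal subspace codes in $\PG(4,q)$, arXiv preprint, 2018.

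\bibitem{HK} D. Heinlein, S. Kurz, Binary subspace codes in small ambient spaces, arXiv:1804.02219.

\bibitem{H} J. W. P. Hirschfeld, {\em Finite Projective Spaces of Three Dimensions}, Oxford University Press, 1985.

\bibitem{HKK1} T. Honold, M. Kiermaier, S. Kurz, Optimal binary subspace codes of length 6, constant dimension 3 and minimum distance 4, arXiv:1311.0464.

\bibitem{HKK2} T. Honold, M. Kiermaier, S. Kurz, Constructions and bounds for mixed--dimension subspace codes, arXiv:1512.06660.

\bibitem{KK} A. Khaleghi, F. R. Kschischang, Projective space codes for the injection metric, arXiv:0904.0813.

\bibitem{K} S. Kurz, Constructions and bounds for subspace codes, arXiv:2112.11766.

\bibitem{SK} D. Silva, F. R. Kschischang, On metrics for error correction in network coding, {\em IEEE Trans. Inform. Theory} 55 (2009), 5479--5490.

\bibitem{SKK} D. Silva, F. R. Kschischang, R. K\"otter, A rank--metric approach to error control in random network coding, {\em IEEE Trans. Inform. Theory} 54 (2008), 3951--3967.

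\end{thebibliography}

\end{document}
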